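\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,fullpage}

\newcommand{\loc}[1]{\zeta(#1)}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ex}{\mathbb{E}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Chromatic number and the localization game}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The localization number $\loc{G}$ of a graph $G$ is the number of distance probes per round needed to find an invisible, moving robber on $G$. Bonato and Kinnersley proved that $\chi(G)\le 3^{\loc{G}}$ by way of a degeneracy bound that is best possible. We show that the chromatic bound can nevertheless be improved, and we find its optimal asymptotic form: the largest chromatic number of a graph with $\loc{G}\le k$ is $2\cdot 3^{k-1}+\Theta(3^k/k)$. The lower bound is attained by triangle-free graphs.
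\end{abstract}

\maketitle

\section{Introduction}

Pursuit games on graphs ask how many searchers are needed to find an intruder who moves through a network. A recurring question is how complicated the network can be when few searchers suffice. We study this question for the \emph{localization game}, measuring complexity by the chromatic number.

The game is played on a connected graph $G$ by $k$ \emph{cops} and an invisible \emph{robber}, who starts wherever he likes. In every round the cops \emph{probe} any $k$ vertices and are told the distance from each of them to the robber. The robber then crosses an edge or stays put. The cops win, or \emph{locate} the robber, once the answers received so far leave only one possibility for his position. The robber knows their strategy in advance. The \emph{localization number} $\loc{G}$ is the least $k$ for which the cops can win.

We use the following standard reformulation. Let $S$ be the set of \emph{candidates}, that is, the possible positions of the robber before his move; initially $S=V(G)$. The next probe divides the closed neighborhood $N[S]$ into \emph{classes} of vertices with equal distance vectors, and the robber chooses one class to be the new candidate set. The cops win if this class is a single vertex. There are finitely many candidate sets, so if the cops can win, then they can do so in a bounded number of rounds.

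The game originates in work of Seager \cite{seager} and of Carraher et al.\ \cite{car} on a single cop, and it was extended to several cops in \cite{bosek,has}; see \cite{survey} for an overview. Johnson and Koch \cite{joh} bounded the chromatic number of the graphs on which one cop wins in Seager's version. Bosek et al.\ \cite{bosek} conjectured that
\[
f(k)=\sup\{\chi(G):\loc{G}\le k\}
\]
is finite for every $k$. Bonato and Kinnersley \cite{BK} proved this by showing that a graph with $\loc{G}\le k$ has degeneracy at most $3^k-1$, so that $f(k)\le 3^k$. They also constructed graphs that attain their degeneracy bound. In the other direction, the graphs on which $k$ cops win in a single round, namely those of metric dimension at most $k$, have chromatic number up to $2^k$ \cite{chap}. As far as we know, neither of the exponential bounds $2^k\le f(k)\le 3^k$ has since been improved beyond lower-order terms.

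We determine $f(k)$ asymptotically, together with the order of the second term:
\[
f(k)=\frac23\cdot 3^k+\Theta\!\left(\frac{3^k}{k}\right).
\]
The upper bound is Theorem~\ref{thm:upper}. In Section~\ref{sec:lip} we show that the cops may use Lipschitz functions in place of distances, and we build an auxiliary graph on which they can follow the robber closely. These tools yield the lower bound, Theorem~\ref{thm:lower}.

All graphs are finite and simple, and logarithms are natural unless a base is shown. We write $Q=3^k$ throughout. The \emph{cube} centered at $a\in\Z^k$ is $a+\{-1,0,1\}^k$. A map $p:V(G)\to\Z^k$ is \emph{Lipschitz} if $p(u)$ lies in the cube centered at $p(v)$ for every edge $uv$. We call $p(v)$ the \emph{label} of $v$, and we identify a probe with its distance vector map, which is Lipschitz.

We use three probabilistic tools, all of which can be found in \cite{MR}. By the Chernoff bound, a binomial variable with mean at most $\mu$ exceeds $2\mu$ with probability at most $e^{-\mu/3}$. By the bounded differences inequality \cite{mcd}, if changing any one of $n$ independent variables changes $X$ by at most $c$, then $\Pr(|X-\Ex X|>t)\le 2e^{-2t^2/(nc^2)}$. Finally, consider finitely many events determined by independent variables, and suppose that for each event, the probabilities of the events sharing a variable with it (itself included) sum to at most $1/4$. The Local Lemma then gives an outcome in which none of the events occurs.

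\section{Sparsity and localization}

Our first result improves the bound of \cite{BK} for all large $k$.

\begin{theorem}\label{thm:upper}
There is a constant $C$ such that every graph $G$ with $\loc{G}\le k$ satisfies
\[
\chi(G)\le 2\cdot 3^{k-1}+C\,\frac{3^k}{k}.
\]
\end{theorem}

The factor $2/3$ appears because two distinct cubes share at most $2Q/3$ points. If two vertices have more common neighbors than that, then no probe can separate the two vertices while also telling all of their common neighbors apart. We first turn this observation into a density estimate. We then use the estimate to arrange the vertices in layers, and finally we color the layers in order. For the first two steps, let
\[
m=\left\lfloor \frac{2Q}{3}+\frac{Q}{k}\right\rfloor .
\]

\begin{lemma}\label{lem:density}
Let $k\ge 3$, let $\loc{G}\le k$, and let $Y\subseteq V(G)$.
\begin{itemize}
\item[(a)] The graph $G[Y]$ has at most $Q|Y|$ edges and at most $7^k|Y|/2$ triangles.
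\item[(b)] At most $Q^k|Y|$ vertices of $G$ have more than $m$ neighbors in $Y$.
\end{itemize}
\end{lemma}

\begin{proof}
The \emph{rank} $r(S)$ of a nonempty set $S$ is the least $t\ge1$ such that, starting from the candidate set $S$, the cops can force the robber to choose a class of size one within $t$ probes. (At least one probe is required even when $|S|=1$.) Rank is monotone under inclusion, and it is finite because $r(V(G))$ is finite. Write $r(v)$ for $r(\{v\})$. Call the first probe of a fastest strategy \emph{optimal} for $S$. Under this probe, every class of $N[S]$ with at least two vertices has rank less than $r(S)$. By monotonicity,
\begin{equation}\label{eq:alone}
\text{every $u\in N[S]$ with $r(u)\ge r(S)$ is alone in its class.}
\end{equation}

We use induction on $|Y|$, the empty set being trivial. Choose $y\in Y$ of least rank, and let $X$ be the set of neighbors of $y$ that have more than $m$ neighbors in $Y$. By the induction hypothesis for $Y\setminus\{y\}$, it suffices to show that $y$ lies in at most $Q$ edges and at most $7^k/2$ triangles of $G[Y]$, and that $|X|\le Q^k$.

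By \eqref{eq:alone}, an optimal probe for $\{y\}$ maps $N[y]\cap Y$ injectively into a cube. A cube has $Q$ points, and it has $7^k$ ordered pairs of points that differ by at most $1$ in each coordinate. This gives the bounds on edges and triangles.

To bound $|X|$, we split $X$ repeatedly until only singletons remain. First split $X$ according to an optimal probe for $\{y\}$. This gives at most $Q$ parts, and each part with at least two vertices has rank less than $r(y)$. Whenever a part $S$ has at least two vertices, split it into parts $S_1,\dots,S_t$ according to an optimal probe $p$ for $S$. We have $t\le Q$ because $S\subseteq N(y)$. We have $t\ge2$ because otherwise $S$ would lie in a class of rank less than $r(S)$.

Let $W(S)$ be the set of vertices of $Y$ with a neighbor in $S$. Since $r(S)<r(y)$, statement \eqref{eq:alone} shows that $p$ is injective on $W(S)$. Moreover, $p$ maps $W(S_i)$ into the cube centered at the common label of $S_i$. Thus $|W(S_i)|\le Q$, and $|W(S_i)\cap W(S_j)|\le 2Q/3$ for $i\ne j$. Since $|W(S_j)|>2Q/3+Q/k$, it follows that
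\[
|W(S_i)|\le |W(S)|-|W(S_j)\setminus W(S_i)|<|W(S)|-Q/k .
\]
Consequently, a part $S$ obtained after $s\ge2$ splits satisfies $2Q/3<|W(S)|\le Q-(s-2)Q/k$. Hence $s<k/3+2\le k$, and so $|X|\le Q^k$.
\end{proof}

The degrees in $G$ may be arbitrarily large. The next lemma confines this difficulty to edges that join distant layers, and each vertex has at most $m$ such edges leading upward.

\begin{lemma}\label{lem:layers}
Let $k\ge3$ and $\loc{G}\le k$, and put $d=18Q$, $T=2k^2$, and $D=2^Td$. There is a function $\lambda:V(G)\to\Z_{\ge0}$ such that every vertex $x$ has
\begin{itemize}
\item[(L1)] at most $d$ neighbors $y$ with $\lambda(y)\ge\lambda(x)$, and these span at most $d^{9/5}$ edges;
\item[(L2)] at most $m$ neighbors $y$ with $\lambda(y)>\lambda(x)+T$;
\item[(L3)] at most $D$ neighbors $y$ with $\lambda(y)\ge\lambda(x)-T$.
\end{itemize}
\end{lemma}

\begin{proof}
For $Y\subseteq V(G)$, let $A_1(Y)$, $A_2(Y)$, and $A_3(Y)$ be the sets of vertices with more than $d$, more than $m$, and more than $D$ neighbors in $Y$, respectively. Let $A_4(Y)$ be the set of vertices whose neighbors in $Y$ span more than $d^{9/5}$ edges.

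If every vertex of a set $A$ has more than $t$ neighbors in $Y$, then Lemma~\ref{lem:density}(a), applied to $A\cup Y$, gives $t|A|\le 2Q(|A|+|Y|)$. Since $d^{9/5}\ge 14\cdot 7^k$, counting triangles in the same way gives $14|A_4(Y)|\le\frac32(|A_4(Y)|+|Y|)$. Also $Q^k\le 2^T/4$. Together with Lemma~\ref{lem:density}(b), these estimates yield
\[
|A_1(Y)|\le\frac{|Y|}8,\qquad |A_2(Y)|\le\frac{2^T|Y|}4,\qquad |A_3(Y)|\le\frac{2^{-T}|Y|}8,\qquad |A_4(Y)|\le\frac{|Y|}8 .
\]

Let $n=|V(G)|$. Consider sequences $(V_j)_{j\in\Z}$ such that $V_j=V(G)$ for $j\le0$, and such that $V_j\supseteq V_{j+1}$ and $|V_j|\le 2^{-j}n$ for all $j$. Transform such a sequence by setting, for $j\ge1$,
\[
V_j'=A_1(V_{j-1})\cup A_2(V_{j+T})\cup A_3(V_{j-T-1})\cup A_4(V_{j-1}).
\]
Each of the four sets has size at most $2^{-j}n/4$, and each $A_i$ preserves inclusion. Thus the new sequence is of the same kind, and the transformation is monotone. Starting from $V_j=\emptyset$ for $j\ge1$ and iterating, we obtain increasing sequences, which must reach a fixed point. At the fixed point, let $\lambda(x)=\max\{j:x\in V_j\}$. The three properties express the fact that $x\notin V'_{\lambda(x)+1}$.
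\end{proof}

We color the layers using Johansson's method of color weights and entropy \cite{johansson}; see \cite[Chapter 13]{MR}. Graphs with sparse neighborhoods were treated by Alon, Krivelevich, and Sudakov \cite{AKS}, and weight processes that follow a degeneracy order appear in \cite{BFSSZ,MS}. The chromatic bounds in \cite{AKS,BFSSZ} depend on the maximum degree or the order of the graph. Neither is bounded here, and we must also accommodate the edges in (L2), so we give a full proof.

\begin{lemma}\label{lem:color}
Let $d$ be sufficiently large, and let $m$, $T$, and $D$ be positive integers with $T\le\log^3d$ and $\log D\le\log^3 d$. If a graph $G$ has a function $\lambda$ satisfying \textup{(L1)--(L3)}, then $\chi(G)\le m+\ell$, where $\ell=\lceil 2400\,d/\log d\rceil$.
\end{lemma}

\begin{proof}
Set
\[
K=\lceil d^{2/3}\rceil,\quad \beta=2d^{1/3},\quad \hat w=d^{-49/50},\quad \delta=d^{-3/4},\quad \eta=(T+1)K\delta=d^{-1/12+o(1)} .
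\]
Note that $\eta\hat w\le1/\ell\le\hat w$. Call an edge $xy$ \emph{short} if $|\lambda(x)-\lambda(y)|\le T$. By (L3), each vertex lies on at most $D$ short edges. Let $U(x)$ be the set of neighbors $y$ of $x$ with $\lambda(x)\le\lambda(y)\le\lambda(x)+T$.

Divide each layer $\lambda^{-1}(j)$ into $K$ \emph{batches}, possibly empty, so that every batch meets every $U(x)$ in at most $\beta$ vertices. Such a division exists by the Local Lemma. Indeed, if each vertex chooses its batch at random, then the condition for $x$ fails with probability at most $(T+1)Ke^{-d^{1/3}/3}$, and it shares variables with at most $dD$ conditions.

\medskip\noindent\textbf{The procedure.}
We color one batch per step, working down from the (empty) layer $\max\lambda+T$. A vertex $x$ becomes \emph{active} just before the first batch of layer $\lambda(x)+T$, and it remains active until it is colored. It is therefore active for at most $(T+1)K$ steps, and all edges between active vertices are short.

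When $x$ becomes active, it has at most $m$ colored neighbors by (L2). Choose $\ell$ of the $m+\ell$ colors that do not appear on these neighbors. Give each chosen color $c$ the weight $w_x(c)=1/\ell$, and give all other colors weight $0$. If $w_x(c)$ later exceeds $\hat w$, then $c$ is \emph{frozen} at $x$, and its weight never changes again. Let $u_x(c)=0$ if $c$ is frozen at $x$, and $u_x(c)=w_x(c)$ otherwise. We maintain the invariant
\begin{equation}\label{eq:inv}
\sum_c u_x(c)\ge\frac12\qquad\text{for every active }x .
\end{equation}

To color a batch $I$, let each $y\in I$ independently choose color $c$ with probability
\[
\pi_y(c)=\frac{u_y(c)}{\sum_{c'}u_y(c')}\le 2u_y(c)\le2\hat w .
\]
For an active vertex $x\notin I$, let $I(x)=N(x)\cap I$. This is a subset of $U(x)$, so $|I(x)|\le\beta$. Put $s_x(c)=\prod_{y\in I(x)}(1-\pi_y(c))$, which is at least $1/2$. For each color $c$ not frozen at $x$, replace $w_x(c)$ by $0$ if some vertex of $I(x)$ chose $c$, and by $w_x(c)/s_x(c)$ otherwise. Every nonzero weight thus lies between $1/\ell$ and $2\hat w$. No vertex can choose the color of a neighbor from an earlier batch.

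\medskip\noindent\textbf{One step.}
For active vertices $x$ and adjacent active pairs $x,y$, we follow the quantities
\[
M_x=\sum_c w_x(c),\qquad R_x=\sum_c w_x(c)\log(\ell w_x(c)),\qquad E_{xy}=\sum_c u_x(c)u_y(c),
\]
where $0\log0=0$. Let primes denote values after the step, and let $x,y\notin I$. Then
\begin{align*}
\Ex M'_x&=M_x,\\
\Ex R'_x&=R_x+\sum_c u_x(c)\log\frac1{s_x(c)}\le R_x+4\sum_{z\in I(x)}E_{xz},\\
\Ex E'_{xy}&\le\sum_c u_x(c)u_y(c)\prod_{z\in I(x)\cap I(y)}\frac{1}{1-\pi_z(c)}\le E_{xy}+2\hat w^2\,|I(x)\cap I(y)| .
\end{align*}
The second line uses $-\log(1-\pi_z(c))\le 2\pi_z(c)\le4u_z(c)$. The third uses the bound $1+2\sum_z\pi_z(c)$ on the product, together with $u_x(c)u_y(c)\le\hat w^2$ and $\sum_c\pi_z(c)=1$.

There are two kinds of bad events. A \emph{conflict} occurs when two given adjacent vertices of $I$ choose the same color; this has probability at most $2\hat w$. A \emph{deviation} occurs when a given $M'_x$ or $R'_x$ differs from its mean by more than $\delta$, or a given $E'_{xy}$ differs from its mean by more than $\delta\hat w$. Each of these quantities depends on at most $2\beta$ choices. Changing one choice affects only two colors, so it changes $M'_x$ and $R'_x$ by at most $4\hat w\log d$, and it changes $E'_{xy}$ by at most $2\hat w^2$. Hence each deviation has probability at most
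\[
2\exp\left(-\frac{\delta^2}{16\beta\hat w^2\log^2d}\right)\le\exp(-d^{1/10}).
\]
Each choice is involved in at most $\beta$ conflicts and at most $3D^2$ deviations, whose probabilities sum to at most $3\beta\hat w$. Each bad event involves at most $2\beta$ choices, and $6\beta^2\hat w\le1/4$. By the Local Lemma, we may fix an outcome with no bad event. In particular, the coloring remains proper.

\medskip\noindent\textbf{The invariant.}
Suppose that all steps so far have been carried out in this way, and let $x$ be active. Then $|M_x-1|\le\eta$. Let $y\in U(x)$, and put $t_{xy}=|U(x)\cap N(y)|$. The vertex $y$ becomes active no later than $x$ does, so when $x$ becomes active we have $E_{xy}\le M_y/\ell\le2/\ell$. For as long as both remain active,
\[
E_{xy}\le\frac2\ell+\eta\hat w+2\hat w^2t_{xy}\le\frac3\ell+2\hat w^2t_{xy}.
\]
Initially $R_x=0$, and (L1) gives $\sum_{y\in U(x)}t_{xy}\le2d^{9/5}$. Therefore
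\[
R_x\le\eta+4\sum_{y\in U(x)}\left(\frac3\ell+2\hat w^2t_{xy}\right)\le\eta+\frac{12d}{\ell}+16\hat w^2d^{9/5}\le\frac{\log d}{200}+1 .
\]
All terms of $R_x$ are nonnegative, and each frozen color $c$ has $\log(\ell w_x(c))\ge\frac1{60}\log d$. The frozen colors thus have total weight at most $1/3$. It follows that $\sum_cu_x(c)\ge1-\eta-1/3\ge1/2$. So \eqref{eq:inv} persists, and the procedure colors all of $G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
For large $k$, the parameters in Lemma~\ref{lem:layers} satisfy the hypotheses of Lemma~\ref{lem:color}. Since $\log d\ge k$, we obtain $\chi(G)\le 2Q/3+43201\,Q/k+1$. The finitely many remaining values of $k$ are covered by increasing $C$, since $\chi(G)\le Q$ by \cite{BK}.
\end{proof}

We remark that the same proof bounds the list chromatic number: when a vertex becomes active, its $\ell$ colors can be chosen from any prescribed list of size $m+\ell$.

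\section{Lipschitz probes}\label{sec:lip}

For the lower bound it is convenient to let the cops design their own distance vectors. A Lipschitz map $p:V(H)\to\Z^k$ is \emph{clean} for a set $S$ if
\[
p(u)-p(v)\notin\{-1,1\}^k\qquad\text{for all }u\in N[S]\text{ and }v\in S .
\]
For example, a map with a constant coordinate is clean for every set. The \emph{Lipschitz game} on $H$ is played like the localization game, except that a probe may be any Lipschitz map to $\Z^k$ that is clean for the current candidate set. Here $H$ need not be connected.

We convert such probes into distances by attaching satellites and threads, a device taken from the construction in \cite{BK}. Cleanliness allows the cops to notice when the robber steps onto a thread.

\begin{lemma}\label{lem:transfer}
Let $k\ge4$. If the cops win the Lipschitz game on $H$, then $H$ is a subgraph of a connected graph $G$ with $\loc{G}\le k$. If $H$ is triangle-free, then so is $G$.
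\end{lemma}

\begin{proof}
Fix a winning strategy that uses finitely many probes. Let $\Phi$ consist of the zero function and the coordinate functions of these probes, and choose an integer $M$ with $|\varphi|\le M$ for all $\varphi\in\Phi$. Put $\theta=|\Phi||V(H)|$ and $L=2M+\theta+2$. To form $G$, add a \emph{satellite} $s_\varphi$ for each $\varphi\in\Phi$, and join it to each $v\in V(H)$ by a new path of length $L+\varphi(v)$, called a \emph{thread}. There are $\theta$ threads, and they create no triangles.

A path from $s_\varphi$ to $V(H)$ that passes through another satellite has length at least $3(L-M)\ge L+M+2$. Using this and the fact that $\varphi$ is Lipschitz, we obtain the following.
\begin{itemize}
\item[(i)] For $v\in V(H)$, we have $\dist(s_\varphi,v)=L+\varphi(v)$. In particular, threads are shortest paths.
\item[(ii)] If $x$ is a neighbor of $v\in V(H)$ on a thread, then $\dist(s_\varphi,x)=L+\varphi(v)\pm1$.
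\item[(iii)] We have $\dist(s_0,x)=L$ if and only if $x\in V(H)$.
\end{itemize}

In a \emph{scan}, two cops devote one round to each thread, taking the threads of each satellite consecutively. In that round they probe the satellite $s$ of the thread and the neighbor $s'$ of $s$ on the thread. We claim that they locate the robber if he is outside $H$ during all $\theta$ probes. Such a robber stays on the threads of a single satellite $s$. While these threads are being examined, he is either found at $s$ or confined to the interior of one thread. When that thread is examined, the cops see that he is closer to $s'$ than to $s$, and that his distance from $s$ is less than the length of the thread. This determines his position.

The cops begin with a scan, while a third cop probes $s_0$. By (iii), they either locate the robber or learn that he is in $H$. They then simulate their strategy for the Lipschitz game, starting from $S=V(H)$.

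Suppose that the robber is known to be in $S$ and that the strategy calls for $p=(\varphi_1,\dots,\varphi_k)$. The cops probe $s_{\varphi_1},\dots,s_{\varphi_k}$ and subtract $L$ from each answer. If the robber is now at $u\in N_H[S]$, then they obtain $p(u)$. If he has stepped from $v\in S$ onto a thread, then they obtain a vector in $p(v)+\{-1,1\}^k$. Since $p$ is clean, they can tell which has happened. In the first case, one round of the simulation is complete.

In the second case the cops pause the simulation. Two cops scan, a third probes $s_0$, and a fourth probes a fixed vertex $v'\in S$. Within $\theta$ rounds, they either locate the robber or see him return to $H$. Every thread is longer than $\theta+1$, so he must return to the same vertex $v$. If $v'=v$, then he is located. Otherwise the cops try the probe $p$ again, and if they must pause again, they use a new vertex $v'$. After at most $|S|$ pauses, they have located the robber or completed a round of the simulation. Hence they win.
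\end{proof}

For the rest of the paper, $k$ is sufficiently large and
\[
b=k^4,\qquad \Delta=64kQ,\qquad \ell=\left\lfloor\frac{Q}{256k}\right\rfloor .
\]
The cops will need to watch several neighborhoods at once, so we reserve $b$ almost disjoint cubes in $\Z^{k-1}$. Let $Z=\{0,1\}^{k-2}\times\{0\}$. Choose \emph{codewords} $a_1,\dots,a_b\in Z$ with pairwise Hamming distance at least $k/4$; a random choice succeeds. Let $P_i$ be the set of points of the cube centered at $a_i$ that
\begin{itemize}
\item lie in no cube centered at another codeword,
\item lie outside $\{0,1\}^{k-1}$, and
\item agree with $a_i$ in at least one coordinate.
\end{itemize}
The sets $Z,P_1,\dots,P_b$ are pairwise disjoint, and
\begin{equation}\label{eq:P}
|P_i|\ge3^{k-1}\bigl(1-b(2/3)^{k/4}\bigr)-2^k\ge\frac Q3-\frac Q{k^2}.
\end{equation}
Moreover, no point of $Z\cup P_1\cup\dots\cup P_b$ differs from a codeword by a vector in $\{-1,1\}^{k-1}$.

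We next build a graph with small independent sets on which the cops can nearly locate the robber. We use the deletion method of Erd\H{o}s \cite{erdos}, applied inside a Hamming graph. The Hamming structure provides probes that separate large sets of candidates, while large girth takes care of small sets.

\begin{lemma}\label{lem:sites}
There are a graph $\Gamma$ and a spanning subgraph $F$ of $\Gamma$ with the following properties.
\begin{itemize}
\item[(a)] The graph $\Gamma$ has girth at least $7$ and maximum degree at most $\Delta$, and $F$ has maximum degree at most $Q/4$.
\item[(b)] Every independent set of $\Gamma$ has fewer than $|V(\Gamma)|/(3Q)$ vertices, and every independent set of $F$ has fewer than $|V(\Gamma)|/(3\ell)$ vertices.
\item[(c)] In the Lipschitz game on $\Gamma$, using only probes whose first coordinate is zero, the cops can force the candidate set to become either a single vertex or a set of at most $b$ neighbors of one vertex.
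\end{itemize}
\end{lemma}

\begin{proof}
Let $q=8Q$, let $j$ be sufficiently large in terms of $k$, and let $n=q^j$. Let $J$ be the graph on $\{1,\dots,q\}^j$ in which two vertices are adjacent when they differ in exactly one coordinate. It is regular of degree $j(q-1)$. Choose random spanning subgraphs $F_0\subseteq\Gamma_0\subseteq J$, treating the edges independently, so that the expected degrees in $F_0$ and $\Gamma_0$ are $Q/8$ and $\Delta/2$, respectively.

Consider a set of $\alpha n$ vertices, where $\alpha\ge1/(4Q)=2/q$. In each of the $j$ coordinate directions, $J$ splits into $n/q$ cliques of order $q$. By convexity, the set spans at least $j(n/q)\binom{\alpha q}{2}\ge jq\alpha^2n/4$ edges of $J$. In a random subgraph of expected degree $d_0$, it is therefore independent with probability at most $e^{-d_0\alpha^2n/4}$. There are at most $(e/\alpha)^{\alpha n}\le e^{(2k-1)\alpha n}$ sets of this size. Thus, if $d_0\alpha\ge8k$, then one of them is independent with probability at most $e^{-\alpha n}$. It follows that with probability tending to $1$ as $j\to\infty$, all independent sets of $\Gamma_0$ have size less than $n/(4Q)$, and all those of $F_0$ have size less than $n/(4\ell)$.

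A cycle in $J$ uses each of its directions at least twice, so a vertex of $J$ lies on at most $j^{t/2}t^t(q-1)^t$ cycles of length $t$. The expected number of cycles of $\Gamma_0$ through a given vertex that have length at most $j^{1/3}$ is thus at most $\sum_{t\ge3}(\Delta j^{-1/6})^t$, which tends to $0$. Delete every vertex that lies on such a cycle, or whose degree in $\Gamma_0$ or $F_0$ exceeds twice its expectation. By the Chernoff bound, each vertex is deleted with probability at most $1/100$. By Markov's inequality, there is an outcome in which the bounds on independent sets hold and at least $3n/4$ vertices remain. The resulting graphs $\Gamma$ and $F$ satisfy (a) and (b), and $\Gamma$ has girth greater than $j^{1/3}$.

For (c), put $h=16(\Delta+1)^4$ and $B=4(\Delta+1)(jq)^h$. Since $j$ is large, we have $j^{1/3}\ge5(2\log_2B+2)$. Let $\Sigma$ be the current candidate set. We show that the cops can decrease $|\Sigma|$ whenever $|\Sigma|>b$, and that they can reach their goal in one round when $|\Sigma|\le b$.

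\medskip\noindent\textbf{Case 1}: $|\Sigma|\ge B$.

Choose independent, uniformly random functions $\varphi_1,\dots,\varphi_j:\{1,\dots,q\}\to\{0,1\}$, and let $\varphi(x)=\sum_i\varphi_i(x_i)$. This function is Lipschitz on $\Gamma$. If $x$ and $x'$ differ in $t\ge h$ coordinates, then $\varphi(x)=\varphi(x')$ with probability $\binom{2t}{t}4^{-t}\le h^{-1/2}$. At most $(jq)^h$ vertices differ from $x$ in fewer than $h$ coordinates. Since $|N[\Sigma]|\le(\Delta+1)|\Sigma|$, the expected number of ordered pairs in $N[\Sigma]$ with equal values of $\varphi$ is at most
\[
(\Delta+1)^2|\Sigma|^2h^{-1/2}+(\Delta+1)|\Sigma|(jq)^h\le|\Sigma|^2/2 .
\]
For some choice of $\varphi$, every class of the probe $(0,\varphi,0,\dots,0)$ is therefore smaller than $\Sigma$.

\medskip\noindent\textbf{Case 2}: $|\Sigma|<B$.

Let each vertex at distance $1$ or $2$ from $\Sigma$ choose a neighbor that is closer to $\Sigma$. This divides the vertices within distance $2$ of $\Sigma$ into trees of depth at most $2$, one rooted at each $s\in\Sigma$. Call an edge \emph{crossing} if it joins two different trees. Contracting the trees turns the crossing edges into a multigraph on $\Sigma$. A cycle of length $t$ in this multigraph yields a cycle of length at most $5t$ in $\Gamma$, so the multigraph has girth greater than $2\log_2B+2$. It has fewer than $B$ vertices, so it has no subgraph of minimum degree at least $3$. Hence there are at most $2|\Sigma|$ crossing edges.

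Call a vertex of depth $1$ \emph{private} if it lies on no crossing edge. At most $4|\Sigma|$ vertices of depth $1$ are not private. We define the last $k-1$ coordinates of the probe as follows.
\begin{itemize}
\item Assign the codewords to the vertices of $\Sigma$ as evenly as possible. If $s$ receives $a_i$, then give $a_i$ also to the vertices of depth $2$ in its tree, and distribute the private vertices of its tree evenly over $P_i$.
\item Distribute the remaining vertices of depth $1$ evenly over $Z\setminus\{a_1,\dots,a_b\}$.
\item Give all other vertices the value $0$.
\end{itemize}
Only private vertices have values outside $\{0,1\}^{k-1}$. Since $\Gamma$ is triangle-free, all neighbors of a private vertex carry the codeword of its tree. Thus the probe is Lipschitz.

By \eqref{eq:P}, we have $\lceil\Delta/|P_i|\rceil\le k^2$. A class of private vertices therefore has size at most $k^2\lceil|\Sigma|/b\rceil$, and every other class of $N[\Sigma]$ has size at most $\lceil|\Sigma|/b\rceil$. If $|\Sigma|>b$, then all classes are smaller than $\Sigma$. If $|\Sigma|\le b$, then each class is a single vertex or consists of at most $k^2$ neighbors of one vertex.
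\end{proof}

\section{Tightness}

We now show that Theorem~\ref{thm:upper} is best possible up to the value of $C$. The construction records all possible responses of a coloring in a rooted tree. This idea is familiar from the variant of Zykov's construction in \cite{twincut}, and from the passage between online and offline coloring in \cite{BFSSZ,DK}. Here we arrange the tree over the graph $\Gamma$ of Lemma~\ref{lem:sites}, which lets the cops keep track of the robber's escape routes while they drive him toward a leaf.

\begin{theorem}\label{thm:lower}
For all sufficiently large $k$, there is a triangle-free graph $G$ with $\loc{G}\le k$ and
\[
\chi(G)\ge2\cdot3^{k-1}+\frac{3^k}{300k}.
\]
\end{theorem}

\begin{proof}
Take $\Gamma$ and $F$ from Lemma~\ref{lem:sites}, and call their vertices \emph{sites}. In this proof, let
\[
m=\left\lfloor\frac{2Q}3-\frac{4Q}{k^2}\right\rfloor .
\]
Then $m+\ell\ge 2Q/3+Q/(300k)$. By Lemma~\ref{lem:transfer}, it suffices to construct a triangle-free graph $H$ with $\chi(H)>m+\ell$ on which the cops win the Lipschitz game.

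\medskip\noindent\textbf{The graph.}
We define a rooted tree whose nodes are called \emph{states}. The vertices of $H$ are the pairs $(\sigma,\gamma)$, where $\sigma$ is a state and $\gamma$ is a site, and we say that $(\sigma,\gamma)$ lies \emph{at} the site $\gamma$. Each state $\sigma$ carries pairwise disjoint sets $W_\gamma(\sigma)$ of vertices, one for each site $\gamma$. Their members are the \emph{guards} of $\sigma$. A site is \emph{exhausted} in $\sigma$ if $3Q$ guards of $\sigma$ lie at it.

The root has no guards. A state $\sigma$ has one child for each ordered pair $(\alpha,\beta)$ of sites adjacent in $\Gamma$ such that $\alpha$ is not exhausted and $|W_\beta(\sigma)|<m$. This child has the same sets as $\sigma$, except that the vertex $(\sigma,\alpha)$ is added to $W_\beta$. We call $\alpha$ the \emph{source} of the child. No state has more than $m|V(\Gamma)|$ guards, so the tree is finite.

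For each state $\sigma$, place a copy of $F$ on the set $F_\sigma=\{\sigma\}\times V(\Gamma)$, and join each vertex $(\sigma,\gamma)$ to all of $W_\gamma(\sigma)$. This defines $H$. Adjacent vertices of $H$ lie at adjacent sites, so $H$ is triangle-free.

Let $H_\sigma$ be the union of the sets $F_\tau$, where $\tau$ ranges over $\sigma$ and its descendants. We will use two immediate consequences of the construction.
\begin{itemize}
\item[(1)] If a vertex of $H_\sigma$ lies at $\gamma$, then its neighbors outside $H_\sigma$ form the set $W_\gamma(\sigma)$.
\item[(2)] If $\tau$ is a child of $\sigma$ with source $\alpha$, then $(\sigma,\alpha)$ is the only vertex of $H_\sigma\setminus H_\tau$ with a neighbor in $H_\tau$.
\end{itemize}

\medskip\noindent\textbf{The chromatic number.}
Suppose that $H$ has a proper coloring with colors $1,\dots,m+\ell$. Call a state \emph{good} if, in each of its sets $W_\gamma$, the vertices have distinct colors from $\{1,\dots,m\}$. The root is good. We show that every good state $\sigma$ has a good child, which is impossible in a finite tree.

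Give each site $\gamma$ the color of $(\sigma,\gamma)$. This is a proper coloring of $F$, so by Lemma~\ref{lem:sites}(b), fewer than a third of the sites have a color greater than $m$. Fewer than a third of the sites are exhausted, since there are at most $m|V(\Gamma)|$ guards. Hence some color $c\le m$ appears on more than $|V(\Gamma)|/(3Q)$ sites that are not exhausted. Two of these, say $\alpha$ and $\beta$, are adjacent in $\Gamma$. The vertex $(\sigma,\beta)$ has color $c$, so $c$ does not appear on $W_\beta(\sigma)$. In particular, $|W_\beta(\sigma)|<m$. The child corresponding to $(\alpha,\beta)$ therefore exists and is good.

\medskip\noindent\textbf{Tracking the robber.}
The cops will keep the robber inside $H_\sigma$, for deeper and deeper states $\sigma$, while knowing his site approximately. Call a set $\Sigma$ of sites \emph{tame} for $\sigma$ if one of the following holds:
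\begin{itemize}
\item $\Sigma$ is a single site; or
\item $\Sigma$ consists of at most $b$ neighbors of a site $\gamma_0$, called its \emph{hub}, and for each $\gamma\in\Sigma$, at most $k^3$ vertices of $W_\gamma(\sigma)$ lie at $\gamma_0$.
\end{itemize}

Fix $\sigma$. For each site $\gamma$, we divide the neighbors of $\gamma$ into \emph{groups}. A neighbor $\gamma'$ forms a group by itself if at least $k^3$ vertices of $W_{\gamma'}(\sigma)$ lie at $\gamma$. There are at most $3Q/k^3$ such neighbors. The other neighbors are divided into at most $\lceil\Delta/b\rceil$ groups of size at most $b$. In total there are at most $Q/(2k^2)$ groups. Each group is tame for $\sigma$ and for every child of $\sigma$, since a child has only one additional guard.

Suppose that the candidate set $S$ lies in $H_\sigma$ and that its sites belong to a set $\Sigma=\{\gamma_1,\dots,\gamma_t\}$ that is tame for $\sigma$. If $t=1$, then we use no hub, and statements about the hub should be ignored. The neighbors of $\gamma_i$ other than the hub are its \emph{outer sites}. Consider any map $p':V(H)\to\Z^{k-1}$ whose value is
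\begin{itemize}
\item $a_i$ for vertices at $\gamma_i$, and for vertices at sites adjacent to an outer site of $\gamma_i$;
\item some point of $P_i$ for vertices at an outer site of $\gamma_i$;
\item some point of $Z\setminus\{a_1,\dots,a_b\}$ for vertices at the hub;
\item $0$ for all other vertices.
\end{itemize}
Since $\Gamma$ has girth at least $7$, these rules are consistent, and no two outer sites are adjacent. The map $p'$ is Lipschitz, because its values lie in $\{0,1\}^{k-1}$ except at outer sites, and all neighbors of a vertex at an outer site of $\gamma_i$ have value $a_i$. For any Lipschitz function $p_1$, the probe $p=(p_1,p')$ is clean for $S$, by the remark following \eqref{eq:P}.

Given a set $A\subseteq H_\sigma$, the \emph{standard probe for $A$} makes the following choices on $N[S]$. On $H_\sigma$, let $p_1$ be the indicator function of $A$.
\begin{itemize}
\item For vertices of $H_\sigma$ at outer sites of $\gamma_i$, let $p'$ encode the group containing the site, together with whether the vertex belongs to $F_\sigma$. This uses at most $Q/k^2$ points of $P_i$.
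\item The other vertices of $N[S]$ at outer sites of $\gamma_i$ belong to $W_{\gamma_i}(\sigma)$, by (1). Give them distinct labels, with $p_1\in\{0,1\}$ and with $p'$ among the unused points of $P_i$. By \eqref{eq:P}, at least $2(Q/3-2Q/k^2)\ge m$ such labels are available.
\item At the hub, $N[S]$ contains at most $bk^3$ guards, by (1) and tameness. Give each of them its own value of $p'$. Use one further value for $(\sigma,\gamma_0)$, and one for the remaining vertices. There is room for this, since $|Z|=2^{k-2}$.
\end{itemize}
Set $p_1=0$ wherever it has not been specified, and complete $p'$ in any way allowed by the rules. The function $p_1$ is Lipschitz because it takes values in $\{0,1\}$.

If the robber has left $H_\sigma$, then the standard probe locates him. Otherwise the cops learn three things. They learn whether he is in $A$. They learn whether he has moved, and if so, whether he is now in $F_\sigma$. Finally, they learn a single site or a group containing his site, and this set is tame for $\sigma$ and for every child of $\sigma$. Thus the cops can maintain a tame set indefinitely.

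\medskip\noindent\textbf{The strategy.}
At the start of the game, the robber is in $H_\sigma$ for the root $\sigma$. His site moves like a robber on $\Gamma$, and Lipschitz maps on $\Gamma$ give Lipschitz maps on $H$. By Lemma~\ref{lem:sites}(c), the cops can obtain a tame set containing his site; recall that the root has no guards.

It remains to show that whenever the robber is known to be in $H_\sigma$, at a site in a tame set, the cops can either locate him or confine him to $H_\tau$ for a child $\tau$ of $\sigma$. They first use the standard probe for $F_\sigma$. Unless it locates him, this puts them in one of the following two cases.

\medskip\noindent\textbf{Case 1}: The robber is in $H_\tau$ for some $\tau$ in a known set $\mathcal C$ of children of $\sigma$.

The cops choose $\tau\in\mathcal C$ and use the standard probe for $H_\tau$. Suppose that this does not locate the robber. If he is in $H_\tau$, then the cops are done. If he has entered $F_\sigma$, then they detect this and pass to Case 2. Otherwise, by (2), they remain in Case 1 with $\mathcal C\setminus\{\tau\}$ in place of $\mathcal C$. Thus Case 1 ends after at most $|\mathcal C|$ rounds.

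Note that if all members of $\mathcal C$ have the same source $\alpha$, then the robber can enter $F_\sigma$ only at $(\sigma,\alpha)$. In that event he is located, so the cops never pass to Case 2.

\medskip\noindent\textbf{Case 2}: The robber is in $F_\sigma$.

Now $S\subseteq\{(\sigma,\gamma_1),\dots,(\sigma,\gamma_t)\}$. The cops use the standard probe for the empty set, with two changes. First, the neighbors of $(\sigma,\gamma_i)$ in $F_\sigma$ that lie at outer sites receive distinct labels in $\{-1\}\times P_i$. This is possible because there are at most $Q/4\le|P_i|$ of them. The function $p_1$ is still Lipschitz, since it vanishes except at outer sites, no two of which are adjacent. Second, for each $i$, the neighbors of $(\sigma,\gamma_i)$ in $H_\sigma\setminus F_\sigma$ that lie at the hub receive a new value of $p'$ depending on $i$. By (2), these sets of neighbors are disjoint.

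Every vertex of $N[S]$ that is a guard of $\sigma$ or belongs to $F_\sigma$ is now alone in its class. To avoid being located, the robber must therefore move from some $(\sigma,\gamma_i)$ into $H_\tau$, where $\tau$ is a child with source $\gamma_i$. His label reveals $i$, along with a tame set as before. The cops return to Case 1, taking $\mathcal C$ to be the set of children with source $\gamma_i$. As noted there, they then locate the robber or confine him to a single $H_\tau$.

\medskip
Since the tree of states is finite, the cops eventually locate the robber.
\end{proof}

Theorems~\ref{thm:upper} and~\ref{thm:lower} together give $f(k)=2\cdot3^{k-1}+\Theta(3^k/k)$. Our arguments do not determine the constant in the second term, and they improve on the bound $3^k$ only when $k$ is large. In particular, we do not know whether $f(k)<3^k$ for every $k\ge2$.

\end{document}
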